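# A short proof of maximal $L^p$-regularity for multiplicative perturbations of non-autonomous forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achache and Ouhabaz proved maximal $L^p$-regularity for $u'+B(t)A(t)u+P(t)u=f$, where $B$ is continuous and the operators $A(t)$ come from forms satisfying a Dini condition in time. We prove their theorem in full by freezing coefficients. The proof uses one application of Mikhlin's theorem, an elementary product rule and a Neumann series. It needs no semigroups, pseudo-differential operators, square functions or trace theorems at intermediate times. As a supplement, we weaken the Dini condition to a square-Dini condition.

## 1. Introduction

### The theorem

Let $V\hookrightarrow H\hookrightarrow V'$ be complex Hilbert spaces with dense embeddings. (Real spaces are first complexified.) For $\theta\in[0,1]$ let $V_\theta=[H,V]_\theta$, and let $V_{-\theta}$ be its antidual. We write $|\cdot|_\theta$ for the norm of $V_\theta$, and $|\cdot|=|\cdot|_0$.

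Let $\mathfrak a(t)$, $t\in[0,\tau]$, be sesquilinear forms on $V$. Let $\mathcal A(t):V\to V'$ be the associated operators, and let $A(t)$ be their parts in $H$. The hypotheses are those of [AO], with constants $M,\delta>0$ and $\nu\in\mathbb R$.

* **(H1)** $|\mathfrak a(t,x,y)|\le M|x|_1|y|_1$ and $\operatorname{Re}\mathfrak a(t,x,x)+\nu|x|^2\ge\delta|x|_1^2$.
* **(H2)** $B:[0,\tau]\to\mathcal L(H)$ is norm continuous, and $C(t):=B(t)^{-1}$ exists and satisfies $\|C(t)\|\le M$ and $\operatorname{Re}(C(t)x,x)\ge\delta|x|^2$. The map $P:[0,\tau]\to\mathcal L(H)$ is strongly measurable, and $\|P(t)\|\le M$.
* **(H3)** There are angles $w_0,w_1$ with $w_0+w_1<\pi/2$ such that, for $x\ne0$,
$$|\arg(\mathfrak a(t,x,x)+\nu|x|^2)|\le w_0,\qquad |\arg (C(t)x,x)|\le w_1 .$$
* **(H4)** For some $\beta,\gamma\in[0,1]$ and a non-decreasing $\omega:[0,\tau]\to[0,\infty)$,
$$|\mathfrak a(t,x,y)-\mathfrak a(s,x,y)|\le\omega(|t-s|)\,|x|_\beta|y|_\gamma,$$
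and
$$\int_0^\tau\frac{\omega(r)}{r^{1+\gamma/2}}\,dr<\infty. \tag{D}$$

Fix $1<p<\infty$ and put $\mathrm{Tr}=(H,D(A(0)))_{1-1/p,p}$.

**Theorem 1** ([AO, Theorem 3.6]). *Assume* (H1)–(H4). *For all $f\in L^p(0,\tau;H)$ and $u_0\in\mathrm{Tr}$ there is a unique $u\in W^{1,p}(0,\tau;H)$ such that $u(t)\in D(A(t))$ a.e. and*
$$u'+B(t)A(t)u+P(t)u=f\quad\text{a.e.},\qquad u(0)=u_0. \tag{1}$$
*Moreover,*
$$\|u\|_{W^{1,p}(0,\tau;H)}+\|BAu\|_{L^p(0,\tau;H)}\le c\big(\|f\|_{L^p(0,\tau;H)}+\|u_0\|_{\mathrm{Tr}}\big). \tag{2}$$

For $u_0\neq0$, [AO] also assume $\int_0^\tau\omega(r)^pr^{-(\beta+p\gamma)/2}dr<\infty$. We do not use this. It is in fact automatic, since (D) and monotonicity give $\omega(r)=O(r^{\gamma/2})$.

Throughout, $c$ depends only on $p$, $\tau$, the constants in (H1)–(H4), the norm of $V\hookrightarrow H$, the function $\omega$, and the modulus of continuity of $B$. The statement in [AO] lists only $M,\delta,\nu$, and has to be read with the other data fixed. The proof there also uses the modulus of continuity of $B$, and Example 7 shows that this dependence cannot be removed.

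### Previous work

For $B=I$, maximal $L^p$-regularity is due to Ouhabaz and Spina [OS] under a Hölder condition, and to Haak and Ouhabaz [HO] and Ouhabaz [O] under Dini conditions. Multiplicative perturbations of Lipschitz forms were treated for $p=2$ in [ADLO] and [AJL]. For $\gamma=1$, Hölder continuity of order $1/2$ is not sufficient [F1], even for divergence-form operators [N].

To my knowledge, the proof in [AO] is the only previous proof of Theorem 1 in full. Including the parts it imports from [HO] and [O], it uses:

1. the Acquistapace–Terreni representation formula, with semigroup estimates in $V$, $H$ and $V'$;
2. an $L^2$ theorem for pseudo-differential operators with rough operator-valued symbols;
3. Hörmander's condition for a non-convolution kernel and its adjoint;
4. contour-integral estimates for the initial value;
5. a local fixed point argument for $B(t)$;
6. a trace theorem at intermediate times, needed to glue local solutions, which rests on square function estimates and a second singular integral.

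Fackler's later $L^p$ theory [F2], for $B=I$, also rests on the representation formula and on pseudo-differential operators. For $p=2$ there are Hilbert space methods. Those of [DZ], [AE] and [TW] combine coercivity with commutator estimates for a fractional time derivative. That of [AO2] uses quadratic estimates and the Kato square root property. These papers do not obtain maximal $L^p$-regularity for $p\ne2$.

### What is new

Our proof occupies Sections 2 and 3. Of the six steps above it keeps only a local fixed point argument, and it treats all $p$, all $\gamma$ and all initial values at once. It rests on two observations.

* The difference $\mathcal A(t)-\mathcal A(s)$ need not map into $H$. However, the *autonomous* equation still gives $u'\in L^p(H)$ when its right-hand side has values in $V_{-\gamma}$ and has $\gamma/2$ time derivatives. Once such right-hand sides are admitted, all coefficients can be frozen together, although $D(A(t))$ varies.
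* From one time interval to the next we pass on a residual right-hand side instead of an initial value. No intermediate trace space appears.

Freezing coefficients is classical for constant domains; see for example [PS]. The idea of commuting the form with a fractional time derivative comes from [DZ] and [AE]. Handling $u_0$ by extension to earlier times also appears in [DZ] and [F2].

Section 4 is not needed for Theorem 1. It derives the theorem of [AO] on right perturbations, and it weakens (D).

### Tools

Besides the Lax–Milgram lemma and the inequality $|x|_\theta\le|x|^{1-\theta}|x|_1^\theta$, the proof of Theorem 1 uses two textbook facts.

**Mikhlin's theorem** [BL, Theorem 6.1.6]. Let $Y,Z$ be Hilbert spaces, and let $m\in C^1(\mathbb R;\mathcal L(Y,Z))$ satisfy $\|m(\xi)\|+|\xi|\|m'(\xi)\|\le \Lambda$. Then the Fourier multiplier with symbol $m$ is bounded from $L^p(\mathbb R;Y)$ to $L^p(\mathbb R;Z)$, with norm at most $c_p\Lambda$.

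**The trace description of real interpolation** [L, Proposition 1.2.10]. Every $u_0\in\mathrm{Tr}$ equals $w(0)$ for some $w\in W^{1,p}(0,\infty;H)\cap L^p(0,\infty;D(A(0)))$ of norm at most $c\|u_0\|_{\mathrm{Tr}}$.

## 2. Two lemmas

### Reformulation and spaces

Replace $\mathfrak a$ by $\mathfrak a+\nu(\cdot,\cdot)$, so that the forms are coercive. After multiplication by $C(t)$, equation (1) reads
$$Lu:=C(t)u'+\mathcal A(t)u+Qu=g\quad\text{on }[0,\tau],\qquad u(0)=u_0, \tag{3}$$
with $Q=CP-\nu$ and $g=Cf$. About $Q$ we use only the following:
$$Q:W^{1,p}(0,\tau;H)\to L^p(0,\tau;H)\text{ is linear, and }|(Qu)(t)|\le c|u(t)|\text{ a.e.} \tag{4}$$

The solutions in Theorem 1 are exactly the solutions of (3) in $W^{1,p}(0,\tau;H)\cap L^p(0,\tau;V)$. Indeed, for either kind of solution,
$$\mathcal Au=g-Cu'-Qu\in L^p(0,\tau;H).$$
This gives $u(t)\in D(A(t))$ a.e. It also gives $u\in L^p(0,\tau;V)$, because $\mathcal A(\cdot)^{-1}$ is continuous with values in $\mathcal L(V',V)$. By (1), it suffices to prove (2) for the first term on its left.

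For a Hilbert space $Z$ write $L^p(Z)=L^p(\mathbb R;Z)$. Let $D^\sigma$ be the Fourier multiplier with symbol $(1+i\xi)^\sigma$, so that $D=1+\partial_t$. For $\sigma\geq0$ let
$$H^{\sigma,p}(Z)=D^{-\sigma}L^p(Z),\qquad \|u\|_{H^{\sigma,p}}=\|D^\sigma u\|_{L^p}.$$
Schwartz functions are dense in this space. For $\sigma>0$, the operator $D^{-\sigma}$ is convolution with the probability density $1_{t>0}\,t^{\sigma-1}e^{-t}/\Gamma(\sigma)$. Hence the norms increase with $\sigma$. Also $H^{1,p}(Z)=W^{1,p}(\mathbb R;Z)\hookrightarrow L^\infty(Z)$.

Put $\alpha=\gamma/2\in[0,\frac12]$ and define the Banach spaces
$$E=H^{1,p}(H)\cap H^{1/2,p}(V),\qquad F=L^p(H)+H^{\alpha,p}(V_{-\gamma}).$$
Then $F\hookrightarrow L^p(V')$ and $E\hookrightarrow X:=H^{1,p}(H)\cap L^p(V)$.

### The frozen equation

For $s\in[0,\tau]$ let $L_su=C(s)u'+\mathcal A(s)u$. This operator is bounded from $X$ to $L^p(V')$.

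**Lemma 2.** *There is an operator $R_s:L^p(V')\to L^p(V)$ with the following properties.*

* (a) $\|R_s\|_{L^p(V')\to L^p(V)}+\|R_s\|_{F\to E}\le c$.
* (b) *$L_sR_sg=g$ for $g\in F$, and $R_sL_su=u$ for $u\in X$.*
* (c) *(Causality.) If $g=0$ on $(-\infty,b)$, then $R_sg=0$ on $(-\infty,b)$.*

*Proof.* Write $C=C(s)$ and $\mathcal A=\mathcal A(s)$. For $\operatorname{Re}z\ge0$ and $x\in V$ put
$$\rho=|1+z|,\qquad q(x)^2=\rho|x|^2+|x|_1^2 .$$
By (H3), the angle between the complex numbers $z(Cx,x)$ and $\langle\mathcal Ax,x\rangle$ is at most $\varphi=\frac\pi2+w_0+w_1<\pi$. Hence
$$|\langle(zC+\mathcal A)x,x\rangle|\ge\delta\cos(\varphi/2)\,\big(|z||x|^2+|x|_1^2\big)\ge c^{-1}q(x)^2 .$$
By Lax–Milgram, $R(z)=(zC+\mathcal A)^{-1}\in\mathcal L(V',V)$ exists. It is holomorphic near the closed right half-plane, and $R'=-RCR$.

Let $\theta,\eta\in[0,1]$. The interpolation inequality gives $|x|_\theta\le\rho^{(\theta-1)/2}q(x)$. For $x=R(z)y$ we therefore have
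$$q(x)^2\le c|y|_{-\eta}|x|_\eta\le c\rho^{(\eta-1)/2}|y|_{-\eta}\,q(x).$$
This proves the first of the bounds
$$\|R(z)\|_{V_{-\eta}\to V_\theta}\le c\rho^{\frac{\theta+\eta}2-1},\qquad \|R'(z)\|_{V_{-\eta}\to V_\theta}\le c\rho^{\frac{\theta+\eta}2-2}. \tag{5}$$
The second follows from the first by factoring $RCR$ through $H$.

(a) Let $R_s$ be the Fourier multiplier with symbol $R(i\xi)$. By (5), the symbol
$$(1+i\xi)^{1-\frac{\theta+\eta}2}R(i\xi)\in\mathcal L(V_{-\eta},V_\theta)$$
satisfies Mikhlin's condition. The case $\theta=\eta=1$ gives the bound from $L^p(V')$ to $L^p(V)$. In general we obtain that
$$R_s:H^{\eta/2,p}(V_{-\eta})\to H^{1-\theta/2,p}(V_\theta)$$
is bounded. Taking $\eta\in\{0,\gamma\}$ and $\theta\in\{0,1\}$ gives the bound from $F$ to $E$.

(b) For Schwartz functions, take Fourier transforms. The identities extend by density and (a).

(c) By density we may assume $g\in C_c^\infty((b,\infty);V')$. Its Laplace transform satisfies $\tilde g(z)=O(e^{-b\operatorname{Re}z}\rho^{-2})$ for $\operatorname{Re}z\geq 0$, and $R(z)$ is bounded there. By Cauchy's theorem, for every $\lambda\ge0$,
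$$R_sg(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=\lambda}e^{tz}R(z)\tilde g(z)\,dz=O(e^{\lambda(t-b)}).$$
For $t<b$, let $\lambda\to\infty$. ∎

### A product rule

For $r>0$ put
$$k(r)=\frac{\alpha}{\Gamma(1-\alpha)}\,e^{-r}r^{-1-\alpha}.$$
In particular $k=0$ if $\alpha=0$.

**Lemma 3.** *Let $Y,Z$ be Hilbert spaces. Let $G:\mathbb R\to\mathcal L(Y,Z)$ be bounded and continuous, with $\|G(t)-G(t-r)\|\le\mu(r)$ and $\int_0^\infty\mu k\,dr<\infty$. Then*
$$\|Gu\|_{H^{\alpha,p}(Z)}\le\Big(\|G\|_\infty+\int_0^\infty\mu(r)k(r)\,dr\Big)\|u\|_{H^{\alpha,p}(Y)}.$$

*Proof.* For $\operatorname{Re}z\ge0$,
$$(1+z)^\alpha=1+\int_0^\infty(1-e^{-rz})k(r)\,dr,$$
since both sides equal $1$ at $z=0$ and have the same derivative. Taking Fourier transforms gives Marchaud's formula
$$D^\alpha v=v+\int_0^\infty\big(v-v(\cdot-r)\big)k(r)\,dr$$
for every $v\in L^2$ for which the integral converges absolutely in $L^2$.

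If $u$ is a Schwartz function, this applies to $v=u$ and to $v=Gu$. Subtracting, we get
$$D^\alpha(Gu)=G\,D^\alpha u+\int_0^\infty\big(G-G(\cdot-r)\big)\,u(\cdot-r)\,k(r)\,dr .$$
Take $L^p$ norms, use $\|u\|_{L^p}\le\|u\|_{H^{\alpha,p}}$, and conclude by density. ∎

## 3. Proof of Theorem 1

### Step 1: freezing the coefficients

Let $J=[s,b]\subset[0,\tau]$ have length $h$, and let $\pi_J(t)$ be the point of $J$ nearest to $t\in\mathbb R$. For $u\in X$ put
$$G_Ju=\big(\mathcal A\circ\pi_J-\mathcal A(s)\big)u,\qquad N_Ju=1_J\big[(C-C(s))u'+Qu\big],\qquad K_J=G_J+N_J .$$
By construction,
$$K_Ju=0\ \text{ on }(-\infty,s),\qquad Lu=L_su+K_Ju\ \text{ on }J. \tag{6}$$

Since $V\hookrightarrow V_\beta$, (H4) gives $\|\mathcal A(t)-\mathcal A(t')\|_{V\to V_{-\gamma}}\le c\,\omega(|t-t'|)$. So Lemma 3 applies to $G_J$, with $Y=V$, $Z=V_{-\gamma}$, $\|G_J\|_\infty\le c\,\omega(h)$ and $\mu(r)=c\,\omega(\min(r,h))$. As $\alpha\le\frac12$, we obtain
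$$\|G_J\|_{E\to F}+\|G_J\|_{L^p(V)\to L^p(V')}\le c\,\omega(h)+c\int_0^\infty\omega(\min(r,h))\,k(r)\,dr . \tag{7}$$
From (4) and $E\hookrightarrow L^\infty(H)$ we obtain
$$\|N_J\|_{E\to L^p(H)}\le c\sup_{t\in J}\|C(t)-C(s)\|+c\,h^{1/p}. \tag{8}$$

By (D), the right side of (7) is finite for $h=\tau$. Thus $\|K_J\|_{E\to F}\le c$ for *every* $J$.

Both right sides tend to $0$ as $h\to0$, uniformly in $s$. For (7) this follows by dominated convergence, since (D) forces $\omega(0+)=0$. For (8) it follows from $\|C(t)-C(s)\|\le M^2\|B(t)-B(s)\|$.

By Lemma 2(a) we can therefore fix $n$ such that, with $t_j=j\tau/n$, each interval $J=[s,b]=[t_j,t_{j+1}]$ satisfies
$$\|R_sG_J\|_{E\to E}+\|R_sN_J\|_{E\to E}\le\tfrac12,\qquad\|R_sG_J\|_{L^p(V)\to L^p(V)}\le\tfrac12 . \tag{9}$$

### Step 2: existence and the estimate

Take $w$ with $w(0)=u_0$ from the trace description, and extend it evenly to $\mathbb R$. Then $w\in X$ and $L_0w\in L^p(H)$. By Lemma 2, $w=R_0L_0w\in E$ and $\|w\|_E\le c\|u_0\|_{\mathrm{Tr}}$. Put
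$$g_0=1_{[0,\tau]}(g-L_0w)-K_{[0,\tau]}w\in F.$$
By (6), $g_0$ vanishes on $(-\infty,0)$ and equals $g-Lw$ on $[0,\tau]$.

Suppose that $j<n$ and that $g_j\in F$ vanishes on $(-\infty,t_j)$. Let $J=[s,b]=[t_j,t_{j+1}]$. By (9), the equation
$$v_j=R_s(g_j-K_Jv_j)$$
has a solution $v_j\in E$ with $\|v_j\|_E\le c\|g_j\|_F$. By (6) and Lemma 2, it vanishes on $(-\infty,s]$ and satisfies $L_sv_j+K_Jv_j=g_j$. Define the next residual by
$$g_{j+1}=(K_J-K_{[s,\tau]})v_j .$$
Then $g_{j+1}\in F$ vanishes on $(-\infty,b)$, and $\|g_{j+1}\|_F\le c\|g_j\|_F$. Moreover,
$$Lv_j=L_sv_j+K_{[s,\tau]}v_j=g_j-g_{j+1}\quad\text{on }[0,\tau].$$
This holds on $[s,\tau]$ by (6), and on $[0,s)$ because all terms vanish there.

In the last step $J=[s,\tau]$, so $g_n=0$. Hence
$$u=w+v_0+\dots+v_{n-1}$$
satisfies $Lu=Lw+g_0=g$ on $[0,\tau]$ and $u(0)=u_0$. Finally,
$$\|u\|_E\le \|w\|_E+c\|g_0\|_F\le c\big(\|g\|_{L^p(0,\tau;H)}+\|u_0\|_{\mathrm{Tr}}\big),$$
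which gives (2).

### Step 3: uniqueness

Let $u\in W^{1,p}(0,\tau;H)\cap L^p(0,\tau;V)$ solve (3) with $g=0$ and $u_0=0$. Extend $u$ to $[0,2\tau]$ by reflection at $\tau$, and by zero elsewhere. Then $u\in X$.

Suppose that $u=0$ on $(-\infty,s]$, where $J=[s,b]=[t_j,t_{j+1}]$. This holds for $j=0$. By (6), $L_su+K_Ju=0$ on $(-\infty,b)$. Lemma 2(b) and (c) give
$$u+R_sG_Ju=-R_sN_Ju\quad\text{on }(-\infty,b).$$
Since $N_Ju\in L^p(H)$, the right side belongs to $E$. By (9) there is $v\in E$ with
$$v+R_sG_Jv=-R_sN_Ju\quad\text{on }\mathbb R. \tag{10}$$

By causality, $d=1_{(-\infty,b)}(u-v)\in L^p(V)$ satisfies $d=-1_{(-\infty,b)}R_sG_Jd$. The second bound in (9) gives $d=0$. Thus $u=v$ on $(-\infty,b)$, and so $N_Ju=N_Jv$ by (4).

Now (10) reads $v+R_sK_Jv=0$, and the first bound in (9) gives $v=0$. Hence $u=0$ on $(-\infty,b]$. By induction on $j$, $u=0$ on $[0,\tau]$. This proves Theorem 1. ∎

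## 4. Complements

### Right perturbations

As in [AO], these follow by a substitution.

**Corollary 4** ([AO, Theorem 5.1]). *Assume* (H1)–(H4), *and let $B$ be Lipschitz. If $f\in L^p(0,\tau;H)$ and $B(0)u_0\in\mathrm{Tr}$, then*
$$u'+A(t)B(t)u+P(t)u=f,\qquad u(0)=u_0,$$
*has a unique solution $u\in W^{1,p}(0,\tau;H)$ with $B(t)u(t)\in D(A(t))$ a.e. It satisfies*
$$\|u\|_{W^{1,p}(0,\tau;H)}+\|ABu\|_{L^p(0,\tau;H)}\le c\big(\|f\|_{L^p(0,\tau;H)}+\|B(0)u_0\|_{\mathrm{Tr}}\big).$$

*Proof.* Both $B$ and $C$ are Lipschitz, so $u\mapsto v=Bu$ is an automorphism of $W^{1,p}(0,\tau;H)$. The equation for $v$ is (3), with $g=f$, initial value $B(0)u_0$, and
$$Qv=(Cv)'-Cv'+PCv-\nu v .$$
For almost every $t$,
$$(Cv)'(t)-C(t)v'(t)=\lim_{\varepsilon\to0}\varepsilon^{-1}\big(C(t+\varepsilon)-C(t)\big)v(t+\varepsilon).$$
So (4) holds, and Section 3 applies. ∎

### A square-Dini condition

Since (D) implies $\omega(r)=O(r^{\gamma/2})$, it implies
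$$\int_0^\tau\frac{\omega(r)^2}{r^{1+\gamma}}\,dr<\infty. \tag{D2}$$
The converse fails. If $\omega(r)=r^{\gamma/2}|\log r|^{-\kappa}$ near $0$, then (D) means $\kappa>1$, while (D2) means $\kappa>\frac12$.

For $p=2$ and $B=I$, square conditions appear in [AE] for divergence-form operators, and in [AO2] under the Kato square root property. The following statement appears to be new.

**Theorem 5.** *Theorem 1 and Corollary 4 remain true with* (D2) *in place of* (D).

We use one further known result, Strichartz's characterization [S]. Let $0<\alpha<1$ and let $Z$ be a Hilbert space. For $u\in L^p(Z)$ put
$$Su(t)=\Big(\int_0^\infty\Big(\int_{-1}^1\|u(t+ry)-u(t)\|_Z\,dy\Big)^2\frac{dr}{r^{1+2\alpha}}\Big)^{1/2}.$$
Then $u\in H^{\alpha,p}(Z)$ if and only if $Su\in L^p(\mathbb R)$, and $\|u\|_{L^p}+\|Su\|_{L^p}$ is an equivalent norm. For the Hilbert-valued version see [MV, Section 1] and the references there. By Mikhlin's theorem, our $H^{\alpha,p}(Z)$ is the usual Bessel potential space.

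*Proof.* We used (D) only to obtain $\omega(0+)=0$, and to show that the left side of (7) is bounded and tends to $0$ with $h$, uniformly in $s$.

Condition (D2) still forces $\omega(0+)=0$. If $\gamma=0$, then $k=0$ and nothing changes. If $\gamma>0$, write
$$(G_Ju)(t')-(G_Ju)(t)=G_J(t')\big(u(t')-u(t)\big)+\big(G_J(t')-G_J(t)\big)u(t).$$
This gives the pointwise bound
$$S(G_Ju)(t)\le c\,\omega(h)\,Su(t)+c\,|u(t)|_1\Big(\int_0^\infty\frac{\omega(\min(r,h))^2}{r^{1+\gamma}}\,dr\Big)^{1/2},$$
where $S$ is taken in $V_{-\gamma}$ on the left and in $V$ on the right. So (7) holds with its integral replaced by this square root. By (D2) and dominated convergence, the square root is finite and tends to $0$ with $h$. ∎

**Example 6: for $\gamma>0$ the exponent $2$ is optimal.** For $\gamma=1$, related counterexamples are in [F1], [ADF] and [N]. Like the one in [N], ours is lacunary.

Take $\tau=1$, $B=I$, $P=0$, $H=\ell^2(\mathbb N_0)$ and $|x|_\theta^2=\sum_j2^{j\theta}|x^{(j)}|^2$. Let
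$$\mathfrak a(t,x,y)=\sum_{j\ge1}\big(2^jx^{(j)}-j^{-1/2}e^{i2^jt}x^{(0)}\big)\overline{y^{(j)}} .$$
The part containing $x^{(0)}$ is bounded by $|x||y|_1$, so (H1)–(H3) hold. The inequality in (H4) holds with
$$\omega(r)^2=\sum_{j\ge1}j^{-1}2^{-j\gamma}\min(2,2^jr)^2\le \frac{c\,r^\gamma}{\log(2/r)} .$$
Thus $\int_0^1(\omega(r)r^{-\gamma/2})^q\,dr/r<\infty$ for every $q>2$.

Take $f=(1,0,0,\dots)$ and $u_0=0$. A solution must have $u^{(0)}(t)=t$ and, for $j\geq 1$,
$$u^{(j)}(t)=j^{-1/2}\Big(\frac{te^{i2^jt}}{(1+i)2^j}-\frac{e^{i2^jt}-e^{-2^jt}}{(1+i)^24^j}\Big).$$
Hence $|(u^{(j)})'(t)|=j^{-1/2}\big(t/\sqrt2+O(2^{-j})\big)$, which is not square summable for any $t>0$. Maximal regularity fails for every $p$.

### The constant

**Example 7: the constant in (2) depends on the modulus of continuity of $B$.** Let $p>2$, $\tau=1$, $P=0$ and $H=L^2((1,\infty),d\lambda/\lambda)$. Let $A$ be multiplication by $\lambda$. For a real $\phi\in C_c^\infty(1,2)$, $\phi\ne0$, and $t<1$, put
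$$u(t,\lambda)=(1-t)^{1-1/p}\phi((1-t)\lambda),\qquad x=Au(t),\qquad y=-u'(t).$$
By scaling, the Gram matrix of $x,y$ is $(1-t)^{-2/p}$ times a constant matrix. Integration by parts gives
$$(x,y)=(1-t)^{-2/p}\Big(\frac12-\frac1p\Big)\int\phi(\lambda)^2\,d\lambda>0 .$$
Define
$$B(t)=I-\frac{(\cdot,x)}{|x|^2}\,x+\frac{(\cdot,y)}{(x,y)}\,y .$$
These operators are self-adjoint and positive definite, with spectrum independent of $t$. They are norm continuous on $[0,1)$. Also $B(t)x=y$, that is, $u'+BAu=0$.

The families $B(\min(t,1-\varepsilon))$ satisfy (H2) and (H3) with constants independent of $\varepsilon$. For $f=0$ and $u_0=\phi$, the corresponding solution equals $u$ on $[0,1-\varepsilon]$. But $\int_0^{1-\varepsilon}|u'|^p\,dt$ is a fixed positive multiple of $\log(1/\varepsilon)$, which is unbounded as $\varepsilon\to0$.
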